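\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title[Uniform limit theory for reduced rank estimators]{Uniform limit theory for reduced rank estimators under ties and weak cointegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

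\begin{abstract}
A cointegrated vector autoregression is usually estimated by reduced rank regression, at a rank that may be wrong. Holberg and Ditlevsen found the resulting limit distributions for fixed parameters. For an underestimated rank they assumed simple canonical correlations and vanishing fourth cumulants, and they conjectured that the first assumption can be relaxed. We determine the joint limit of the estimators of all ranks with neither assumption, for any number of lags. The result holds along arbitrary sequences of models in which the impulse responses of the differences are uniformly summable, so canonical correlations may vanish or merge at any rate. It proves the conjecture, shows that a tie produces a random limit, and yields the limits of post-selection and smoothly weighted estimators. The summability condition cannot simply be dropped. Without it, we still find the exact order of the error of every weighted estimator in every non-explosive autoregression.
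\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $Y_t\in\mathbb{R}^p$ follow the vector error correction model
\begin{equation}\label{eq:vecm}
\Delta Y_t=\Pi Y_{t-1}+\sum_{i=1}^{d-1}\Psi_i\Delta Y_{t-i}+Z_t,\qquad t=1,\dots,T,
\end{equation}
with i.i.d.\ centered innovations $Z_t$. The reduced rank estimator $\hat\Pi_k$ maximizes the Gaussian likelihood over matrices of rank at most $k$. It keeps the $k$ largest sample canonical correlations between $\Delta Y_t$ and $Y_{t-1}$ and discards the rest.

Deciding what to keep is hard when some population canonical correlations are small, and when some are close to each other. A limit theory with fixed parameters and distinct correlations describes neither situation. We develop one that describes both.

\subsection{Literature Review}

The theory for the true rank is due to Johansen \cite{Joh} and Anderson \cite{And02a}; see also \cite{Bau}. Misspecified ranks are studied in \cite{And02b} for independent observations. Rank tests are studied in \cite{BN} under a deficient rank and in \cite{Nie} outside the $I(1)$ model.

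The closest work is that of Holberg and Ditlevsen \cite{HD22}. For $d=1$ and fixed parameters they obtain the limit of $\hat\Pi_k$ for an overestimated rank (their Theorem 3.2), for an underestimated rank (Theorem 3.3), and for weighted averages over ranks (Theorem 4.1). The last two results require all nonzero canonical correlations to be simple and all fourth cumulants of $Z_t$ to vanish. The authors conjecture that simplicity is not needed beyond a gap at the chosen rank, and they point out that their results are only pointwise.

Uniform approximations are available for least squares. Building on \cite{Phi,Mik}, the paper \cite{HD23} treats $d=1$ when the roots can approach the unit circle only at $1$ and the persistent part is diagonalizable with bounded condition number. It allows more general innovations than we do, but does not consider reduced rank estimators.

Several of our tools are familiar. Uniformity is obtained through subsequences as in \cite{ACG}. For covariance matrices of independent data, the resolution of tied or nearly tied eigenvalues by a Gaussian matrix is described in \cite{ET,PRV}. The proof of Theorem \ref{thm:all} uses the blocking idea of \cite{Sim,Zie} and the replacement method for multilinear forms \cite{Rot}.

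\subsection{Our contribution}

The main result is Theorem \ref{thm:main}. It is a single expansion of $\hat\Pi_k$, valid jointly in $k$, for every $d$, and along arbitrary sequences of uniformly $I(1)$ models. Nothing is assumed about the canonical correlations, and the innovations need only four moments. A key step is to show that sampling noise breaks every tie at first order, whatever the law of the innovations (Lemma \ref{lem:dens}).

For fixed parameters this gives Theorem \ref{thm:fixed}, which proves the conjecture of \cite{HD22}, removes the cumulant condition and also covers the case without a gap. For data-dependent weights it gives Theorem \ref{thm:weights}.

Finally, we ask what remains true in all non-explosive models, including those with seasonal roots or higher orders of integration. The expansion does not (Example \ref{ex:fail}). The exact order of the error does, and so does a Gaussian invariance principle for least squares and for smooth weights (Theorem \ref{thm:all}).

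\subsection{Organization}

Section \ref{sec:pre} introduces the assumptions and the limit variables. Section \ref{sec:asymp} states the main results, Section \ref{sec:weights} treats data-dependent weights, and Section \ref{sec:con} concludes. Proofs are in Section \ref{sec:proofs} and auxiliary results are in the Appendix.

\subsection{Notation}

A prime denotes transposition and $e_j$ is the $j$th unit vector. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\to_w$ for convergence in distribution. The symbol $\lesssim$ hides a constant that does not depend on $T$. Unmarked sums over $t$ run from $1$ to $T$, and unmarked integrals are over $[0,1]$.

\section{Preliminaries}\label{sec:pre}

The integers $p$ and $d$ are fixed. The coefficients in \eqref{eq:vecm} and the law of $Z_t$ may depend on $T$. We take $Y_t=0$ for $t\le0$; other initial values are discussed in the Appendix. All estimators below are equivariant under nonsingular linear transformations of $Y_t$, so we may standardize the innovations.

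\begin{assumption}\label{as:mom}
$\E Z_t=0$, $\E Z_tZ_t'=I$, and $|Z_t|^4$ is uniformly integrable as $T$ varies.
\end{assumption}

Put $\Psi(z)=I-\sum_i\Psi_iz^i$ and $A(z)=(1-z)\Psi(z)-z\Pi$. Write $C(z)=(1-z)A(z)^{-1}=\sum_mC_mz^m$, so that $\Delta Y_t=\sum_{m<t}C_mZ_{t-m}$.

\begin{assumption}\label{as:sum}
There is a constant $K$ such that $\sum_{m=0}^T\|C_m\|\le K$ for all $T$.
\end{assumption}

Every fixed model satisfying the usual $I(1)$ conditions \cite[Theorem 4.2]{Joh} fulfills Assumption \ref{as:sum}, since its $C_m$ decay geometrically. For $d=1$ the assumption reads $1+\sum_{m<T}\|\Pi(I+\Pi)^m\|\le K$. It then holds on the parameter set of \cite{HD23}. It also holds for $\Pi=\Pi_0/T$ with any $\Pi_0$, and for $\Pi=\varepsilon_T\Pi_0$ with $\varepsilon_T\downarrow0$ at any rate if the eigenvalues of $\Pi_0$ have negative real parts. Jordan blocks are allowed.

\emph{The estimators.} Let $X_t=(\Delta Y_t',\dots,\Delta Y_{t-d+2}')'$, which is empty if $d=1$. Regress $\Delta Y_t$ (index $0$) and $Y_{t-1}$ (index $1$) on $X_{t-1}$, and let $S_{00},S_{01},S_{10},S_{11}$ be the sums of products of the residuals. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_p$ and $\hat g_l$ solve $S_{10}S_{00}^{-1}S_{01}\hat g_l=\hat\lambda_lS_{11}\hat g_l$ with $\hat g_l'S_{11}\hat g_m=\delta_{lm}$. The weighted estimator of \cite{HD22} is
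\[
\hat\Pi_w=S_{01}\sum_lw_l\hat g_l\hat g_l',\qquad w\in[0,1]^p.
\]
The weights $w_l=1_{\{l\le k\}}$ give $\hat\Pi_k$, and $\hat\Pi=\hat\Pi_p$ is the least squares estimator.

We use the dual form, which goes back to \cite{And51}. Put $B=S_{01}S_{11}^{-1}S_{10}$ and $\hat\Omega=(S_{00}-B)/T$. Solve $Bb_l=\hat\mu_l\hat\Omega b_l$ with $b_l'\hat\Omega b_m=\delta_{lm}$ and $\hat\mu_1\ge\dots\ge\hat\mu_p$. Then
\begin{equation}\label{eq:dual}
\hat\lambda_l=\frac{\hat\mu_l}{T+\hat\mu_l},\qquad \hat\Pi_w=\hat\Omega\sum_lw_lb_lb_l'\,\hat\Pi .
\end{equation}
Indeed, $Q=\hat\Omega^{-1/2}S_{01}S_{11}^{-1/2}$ has singular values $\hat\mu_l^{1/2}$ and left singular vectors $\hat\Omega^{1/2}b_l$. Its right singular vectors are $S_{11}^{1/2}\hat g_l$, because $S_{11}^{-1/2}S_{10}S_{00}^{-1}S_{01}S_{11}^{-1/2}=Q'(TI+QQ')^{-1}Q$.

\emph{Canonical coordinates.} Define
\[
\Theta=\Big(\sum_t\E Y_{t-1}X_{t-1}'\Big)\Big(\sum_t\E X_{t-1}X_{t-1}'\Big)^{-1},\quad
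\tilde Y_t=Y_t-\Theta X_t,\quad H=\sum_t\E\tilde Y_{t-1}\tilde Y_{t-1}'.
\]
Let $\sigma_1\ge\dots\ge\sigma_p$ be the singular values of $\Pi H^{1/2}$. They are the signal-to-noise ratios of the $p$ canonical relations. After rotating $Y_t$ we can choose $L$ with
\[
LL'=H,\qquad \Pi L=D=\diag(\sigma_1,\dots,\sigma_p).
\]
The population counterpart of $\hat\Pi_k$ is $\Pi_k=\diag(I_k,0)\Pi$. Put $\xi_t=L^{-1}\tilde Y_t$ and $(a_1,\dots,a_{d-1})=(\Psi_1,\dots,\Psi_{d-1})+\Pi\Theta$. The population residual of $\Delta Y_t$ on $X_{t-1}$ is
\begin{equation}\label{eq:u}
u_t=Z_t+D\xi_{t-1}=\Delta Y_t-\sum_ia_i\Delta Y_{t-i}=\sum_{m<t}U_mZ_{t-m}.
\end{equation}
Here $U_0=I$, and we set $U_m=0$ for $m\ge T$.

\emph{Limit variables.} Suppose that all $\sigma_i$ and all $\sigma_i-\sigma_j$ converge in $[-\infty,\infty]$. Let $r$ be the number of $\sigma_i$ that diverge. We call the indices $i\le r$ \emph{strong} and the others \emph{weak}, and mark the corresponding blocks by $\s$ and $\w$. Write $i\sim j$ if $\sigma_i-\sigma_j$ stays bounded. The equivalence classes are called \emph{clusters}. The weak indices form one cluster.

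Let $(W,\tilde W)$ be a Brownian motion with the covariance of $(Z_1,Z_1Z_1'-I)$ and put $V=\tilde W(1)$. Independently, let $G_1,G_2,\dots$ be $p\times p$ matrices of independent standard normal variables. Set
\begin{equation}\label{eq:BG}
\cG=\sum_{h\ge1}G_hU_h',\qquad
\cB=\sum_{m\ge1}U_mVU_m'+\sum_{h\ge1}\sum_{m\ge0}\big(U_mG_hU_{m+h}'+U_{m+h}G_h'U_m'\big).
\end{equation}
We call the sequence of models \emph{regular} if, in addition, the moments of $Z_1$ up to order four converge, $M_T=T^{-1}(\Psi(1)L)_{\w\w}$ converges to a matrix $M$, and jointly with $(W,V)$,
\begin{equation}\label{eq:NF}
\frac{\sqrt T\,\cG_{ij}}{\sigma_j}\to_wN_{ij}\quad(i\le p,\ j\le r),\qquad
\frac{T\cB_{ij}-\sigma_i^2V_{ij}}{\sqrt T(\sigma_i+\sigma_j)}\to_wF_{ij}\quad(i,j\le r).
\end{equation}
These limits are jointly Gaussian. The $N_{ij}$ are independent standard normal variables, independent of $(W,V)$. For $i>r\ge j$ put $F_{ij}=N_{ij}$.

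The weak block is described by the Ornstein--Uhlenbeck process
\[
dJ=\Gamma J\,du+dW_\w,\qquad J(0)=0,\qquad \Gamma=\lim D_{\w\w}M^{-1}.
\]
Complete $N$ to a $p\times p$ matrix and define $\Lambda_\w$ by
\[
N_{\cdot\w}=\int dW\,J'\Big(\int JJ'\Big)^{-1}M,\qquad
\Lambda_\w=\int dJ\,J'\Big(\int JJ'\Big)^{-1}\int J\,dJ'.
\]

\begin{lemma}\label{lem:cross}
Under Assumptions \ref{as:mom} and \ref{as:sum}, every sequence of models has a regular subsequence. Along a regular sequence $M$ is invertible and, jointly,
\begin{gather*}
\hat N:=(\hat\Pi-\Pi)L\to_wN,\qquad \sqrt T(\hat\Omega-I)\to_wV,\qquad
B_{\w\w}\to_w\Lambda_\w+N_{\w\s}N_{\w\s}',\\
\hat F_{ij}:=\frac{B_{ij}-\sigma_i^2\hat\Omega_{ij}}{\sigma_i+\sigma_j}\to_wF_{ij}\qquad(i\le p,\ j\le r).
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:dens}
In the same setting, the following hold.
\begin{enumerate}
\item[(a)] Let $\cI$ be a set of strong indices with $\sigma_i/\sigma_j\to1$ for $i,j\in\cI$. Then $F_{\cI\cI}$ is symmetric and has a density on the space of symmetric matrices.
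\item[(b)] A nonzero polynomial on the symmetric matrices is almost surely nonzero at $\Lambda_\w$.
\end{enumerate}
\end{lemma}

For a strong cluster $\cC$ with first index $i_0$, put
\[
\Lambda_\cC=\diag\big(\lim(\sigma_i-\sigma_{i_0})\big)_{i\in\cC}+F_{\cC\cC}.
\]
For the weak cluster put $\Lambda_\cC=\Lambda_\w$. By Lemma \ref{lem:dens}, each $\Lambda_\cC$ has simple eigenvalues almost surely. Let $v_l$, $l\in\cC$, be its unit eigenvectors in order of decreasing eigenvalue, padded with zeros to vectors in $\mathbb{R}^p$. Define
\[
P_k=\sum_{l\le k}v_lv_l'.
\]
If $k$ and $k+1$ lie in different clusters, then $P_k=\diag(I_k,0)$. Otherwise $P_k$ is random.

\section{Asymptotic Distributions of Reduced Rank Estimators}\label{sec:asymp}

\subsection{Arbitrary Rank}

Say that $l$ is \emph{opposite} to $j$ if exactly one of the two is at most $k$. With $\max\emptyset=0$, define the rates
\[
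\tau_{kj}=1+\max_{l\text{ opposite to }j}\frac{\sigma_j}{1+|\sigma_l-\sigma_j|}.
\]
Define the matrix $\Xi$ by $\Xi_{jj}=\sigma_j$, by
\[
\Xi_{ij}=\frac{\sigma_j}{\sigma_i-\sigma_j}F_{ij}\qquad\text{if }j\le r\text{ and }i\not\sim j,
\]
and by $\Xi_{ij}=0$ otherwise.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:mom} and \ref{as:sum} hold. Along any regular sequence, the estimators and the limit variables can be realized on one probability space so that almost surely, for all $0\le k\le p$ and $1\le j\le p$,
\begin{equation}\label{eq:main}
(\hat\Pi_k-\Pi_k)Le_j=P_kNe_j+\big(P_k-1_{\{j\le k\}}I\big)\Xi e_j+o(\tau_{kj}).
\end{equation}
The right-hand side is $O(\tau_{kj})$. If $\tau_{kj}\to\infty$, its norm is almost surely of exact order $\tau_{kj}$.
\end{theorem}

Since every sequence has a regular subsequence, the theorem describes all possible limits. In particular, $(\hat\Pi_k-\Pi_k)Le_j/\tau_{kj}$ is bounded in probability uniformly over all models with a given $K$ and a given uniformly integrable family of $|Z_t|^4$. Four regimes appear.
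\begin{enumerate}
\item If $k\ge r$, the strong columns behave like those of least squares, and the weak columns are functionals of $W$.
\item If $k<r$ and $\sigma_k-\sigma_{k+1}$ is of order $\sigma_k$, all $\tau_{kj}$ are bounded and the strong columns are Gaussian.
\item If $k<r$ and $1\ll\sigma_k-\sigma_{k+1}\ll\sigma_k$, the strong columns are still Gaussian. The error in column $k$ is inflated by the factor $\sigma_k/(\sigma_k-\sigma_{k+1})$.
\item If $k<r$ and $\sigma_k-\sigma_{k+1}$ is bounded, then $P_k$ is random. The error in column $k$ is as large as the signal $\sigma_k$ and is not Gaussian.
\end{enumerate}

\subsection{Fixed Parameters}

Now let the model be fixed and satisfy the $I(1)$ conditions. That is, $\Pi=\alpha\beta'$ has rank $r\in\{0,\dots,p\}$, the roots of $\det A(z)$ equal $1$ or lie outside the closed unit disc, and $\alpha_\perp'\Psi(1)\beta_\perp$ is nonsingular. Take $\alpha_\perp$ with orthonormal columns and put $J=\alpha_\perp'W$.

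In this subsection we do not rotate $Y_t$, and $U_m$, $\cG$, $\cB$ denote the limits as $T\to\infty$. The matrix $\Lambda=\sum_{m\ge1}U_mU_m'$ has rank $r$. Its eigenvalues are $\mu_i=\lambda_i/(1-\lambda_i)$, where $\lambda_1\ge\dots\ge\lambda_p$ are the squared population canonical correlations. Let $E_\mu$ be its spectral projections and $\Lambda^+$ its pseudoinverse.

The vectors $v_l$ that define $P_k$ now have a basis-free description. On the range of $E_\mu$ with $\mu>0$, they are the ordered eigenvectors of $E_\mu(\cB-\mu V)E_\mu$. On the kernel of $\Lambda$, they are those of $\alpha_\perp\Lambda_\w\alpha_\perp'$.

\begin{theorem}\label{thm:fixed}
Let the model be fixed and $I(1)$, with $\E|Z_t|^4<\infty$. The following limits hold jointly in $1\le k\le p$.
\begin{enumerate}
\item[(a)] $\hat\Pi_k\to_wP_k\Pi$. The limit is nonrandom if $k\ge r$ or $\mu_k>\mu_{k+1}$. Otherwise its law has no atoms.
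\item[(b)] If $k\ge r$, then $\sqrt T(\hat\Pi_k-\Pi)\to_w\cG\Lambda^+\Pi$. If $k<r$ and $\mu_k>\mu_{k+1}$, then $\sqrt T(\hat\Pi_k-P_k\Pi)$ converges in distribution to the Gaussian matrix
\[
P_k\cG\Lambda^+\Pi+\sum_{\mu\ge\mu_k>\nu}\frac{E_\mu(\cB-\mu V)E_\nu+E_\nu(\cB-\nu V)E_\mu}{\mu-\nu}\,\Pi ,
\]
where $\mu$ and $\nu$ run over the distinct eigenvalues of $\Lambda$.
\item[(c)] For every $k$, with or without a gap,
\[
T\,\hat\Pi_k\beta_\perp\to_wP_k\int dW\,J'\Big(\int JJ'\Big)^{-1}\alpha_\perp'\Psi(1)\beta_\perp .
\]
\end{enumerate}
\end{theorem}

For $d=1$, parts (b) and (c) give the left and right blocks in Theorems 3.1--3.3 of \cite{HD22}. Part (b) proves the conjecture stated there, and part (a) shows that the remaining gap condition is necessary. Under the gap condition the asymptotic bias is $(P_k-I)\Pi$; the matrix $b_m$ in \cite{HD22} is written with the opposite sign. The identity $\hat\Pi_w=\sum_k(w_k-w_{k+1})\hat\Pi_k$, with $w_{p+1}=0$, transfers the theorem to all fixed weights.

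The explicit limit also confirms a suggestion from the simulations in \cite{HD22}, namely that lowering the rank can increase the variance.

\begin{example}
Let $p=2$, $d=1$ and $\Pi=-\diag(1,x)$ with $0<x<1$. Then $\mu_1=1$, $\mu_2=x/(2-x)$ and $\cB_{21}=xV_{21}-(G_1)_{21}+x\cG_{12}$. The $(2,1)$ entry of $\sqrt T\hat\Pi_k$ has asymptotic variance $1$ at the true rank $k=2$. At $k=1$ the variance is
\[
\frac{x^2}{4}\,\E\big(Z_{t,1}^2Z_{t,2}^2\big)+\frac{1+x^2\mu_2}{(1-\mu_2)^2}.
\]
This exceeds $1$, depends on a fourth moment, and diverges as $x\uparrow1$.
\end{example}

\subsection{All Non-explosive Models}

Assumption \ref{as:sum} cannot simply be omitted from Theorem \ref{thm:main}, even if each model in the sequence is stable.

\begin{example}\label{ex:fail}
Let $p=2$, $d=1$, $\Pi=-2I+\diag(1,2)/T$, and let $Z_t$ be Gaussian. Then $(-1)^tY_t$ is local to unity. Hence $S_{11}/T^2\to_w\int JJ'$, where $J$ is now an Ornstein--Uhlenbeck process with drift matrix $-\diag(1,2)$.

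Here $\sigma_1/\sigma_2$ has a limit greater than $1$, so the $\tau_{1j}$ are bounded, and \eqref{eq:main} would force $\hat\Pi_1-\Pi_1\to0$. However, \eqref{eq:dual} gives $\hat\Pi_1\to_w-2vv'$, where $v$ is the leading eigenvector of $\int JJ'$. Since $\int J_1J_2\ne0$ almost surely, $v$ is not a coordinate vector.
\end{example}

The next result holds for every non-explosive model, with no restriction on the position or Jordan structure of the roots.

\begin{theorem}\label{thm:all}
Let Assumption \ref{as:mom} hold, and let every root of $\det A(z)$ have modulus at least $(1+K/T)^{-1}$ for a constant $K$.
\begin{enumerate}
\item[(a)] For arbitrary, possibly data-dependent, weights $w\in[0,1]^p$, the ratio
\[
\frac{1+\|(\hat\Pi_w-\Pi)L\|}{1+\max_l(1-w_l)\sigma_l}
\]
and its reciprocal are bounded in probability.
\item[(b)] Let $w_l=\varphi(\hat\mu_l)$, where $\varphi:[0,\infty)\to[0,1]$ is continuous and $\sqrt x(1-\varphi(x))\to0$ as $x\to\infty$. Then the bounded Lipschitz distance between the law of $(\hat\Pi_w-\Pi)L$ and its law under Gaussian innovations tends to zero.
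\end{enumerate}
\end{theorem}

The choice $\varphi\equiv1$ in (b) is least squares.

\section{Estimation Under Rank Uncertainty}\label{sec:weights}

In practice the weights depend on the likelihood ratio statistics. Let $lr_l$ be either the trace statistic $-T\sum_{i\ge l}\log(1-\hat\lambda_i)$ or the maximum eigenvalue statistic $-T\log(1-\hat\lambda_l)$. Both test the hypothesis that the rank is below $l$. Let $\varphi_l:[0,\infty)\to[0,1]$ have finitely many discontinuities and satisfy $\sqrt x(1-\varphi_l(x))\to0$ as $x\to\infty$. We consider the weights
\begin{equation}\label{eq:w}
w_l=\varphi_l(lr_l)\qquad\text{or}\qquad w_l=\prod_{i\le l}\varphi_i(lr_i).
\end{equation}
Indicator functions in the second form give the estimator obtained after sequential testing with fixed critical values. The first form includes the error-function soft threshold of \cite{HD22} with fixed tuning constants.

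Let $\nu_{r+1}>\dots>\nu_p$ be the eigenvalues of $\Lambda_\w$. Define $w_l^\infty$ from \eqref{eq:w} by replacing $\varphi_i(lr_i)$ with $1$ for $i\le r$, and by replacing $lr_i$ with $\sum_{m\ge i}\nu_m$ or $\nu_i$, respectively, for $i>r$.

\begin{theorem}\label{thm:weights}
Let Assumptions \ref{as:mom} and \ref{as:sum} hold and let $w$ be given by \eqref{eq:w}. Along any regular sequence,
\[
(\hat\Pi_w-\Pi)L\to_wN-\sum_{l>r}(1-w_l^\infty)\,v_lv_l'
\begin{pmatrix}0&0\\0&\lim D_{\w\w}+N_{\w\w}\end{pmatrix}.
\]
\end{theorem}

These estimators therefore attain the least squares rate uniformly, and ties among the strong relations do not affect them.

Consistent rank selection loses this property, in line with \cite{LP}. Let the critical value $c_T$ diverge. Take $p=d=1$ and $\Pi=-\kappa_T/T$, where $\kappa_T\to\infty$ and $\kappa_T=o(\min(c_T,T))$. Then $\sigma_1^2/\kappa_T\to1/2$ and $lr_1\le\hat\mu_1=O_P(\kappa_T)$. Rank zero is selected with probability tending to one, and the normalized error is $\sigma_1\to\infty$.

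\section{Conclusion}\label{sec:con}

In uniformly $I(1)$ models, the reduced rank estimators of all ranks are governed by one Ornstein--Uhlenbeck process and one Gaussian array. The signal strengths $\sigma_i$ determine both the rates and the form of the limit. Close canonical correlations slow convergence, and ties at the chosen rank make the limit random.

Outside Assumption \ref{as:sum} we have obtained exact orders and an invariance principle, but no explicit limit law. Deterministic terms, dependent innovations and growing dimension are not covered.

\section{Proofs}\label{sec:proofs}

Write $\bs_j=1+\sigma_j$. Under Assumption \ref{as:sum} we use the deterministic bounds of Lemma \ref{lem:aux} throughout. Terms involving $\sigma_r$ are absent if $r=0$.

\begin{proof}[Proof of Lemma \ref{lem:cross}]
Pass to a subsequence along which the $\sigma_i$, their differences and the moments of $Z_1$ converge.

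\emph{Step 1: sample moments.} Put $\cS=\sum_t\xi_{t-1}\xi_{t-1}'$ and $\cR=\sum_tZ_t\xi_{t-1}'$. Their versions corrected for $X_{t-1}$ are $\tilde\cS=L^{-1}S_{11}L'^{-1}$ and $\tilde\cR=(S_{01}-\Pi S_{11})L'^{-1}$. We have
\begin{equation}\label{eq:exact}
\hat N=\tilde\cR\tilde\cS^{-1},\qquad B=(D\tilde\cS+\tilde\cR)\tilde\cS^{-1}(D\tilde\cS+\tilde\cR)'.
\end{equation}

Let $x_t=\sum_{m<t}c_m'Z_{t-m}$ be a scalar linear process, and let $\tilde x_t$ be another. The sum $\sum_tx_t\tilde x_t$ is a quadratic form in the stacked innovations. Its matrix is the product of a Toeplitz matrix of norm at most $\sum_m|c_m|$ and a matrix of squared Frobenius norm $\sum_t\E\tilde x_t^2$. Since fourth moments are bounded,
\begin{equation}\label{eq:var}
\Var\Big(\sum_tx_t\tilde x_t\Big)\lesssim\Big(\sum_m|c_m|\Big)^2\sum_t\E\tilde x_t^2 .
\end{equation}

The processes $D\xi_t$ and $X_t$ have summable coefficients, while $\E\cS=I$ and $\sum_t\E\xi_{t-1}X_{t-1}'=0$. Thus \eqref{eq:var} gives
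\[
D(\cS-I)=O_P(1),\qquad \sum_t\xi_{t-1}X_{t-1}'=O_P(1),\qquad
\Big(\sum_tX_{t-1}X_{t-1}'\Big)^{-1}=O_P(T^{-1}).
\]
By orthogonality of martingale differences, $\cR=O_P(1)$ and $\sum_tZ_tX_{t-1}'=O_P(\sqrt T)$. It follows that
\begin{equation}\label{eq:partial}
\tilde\cS=\cS+O_P(T^{-1}),\qquad \tilde\cR=\cR+O_P(T^{-1/2}),\qquad
T\hat\Omega=\sum_tZ_tZ_t'-\tilde\cR\tilde\cS^{-1}\tilde\cR'+O_P(1).
\end{equation}
Moreover, $\cS_{\s\s}\to I$ and $\cS_{\s\w}\to0$ in probability.

\emph{Step 2: the strong block.} Let $\hat V=T^{-1/2}\sum_t(Z_tZ_t'-I)$ and $\hat G_h=T^{-1/2}\sum_{t>h}Z_tZ_{t-h}'$. Define $\hat\cG$ and $\hat\cB$ by inserting these in \eqref{eq:BG}. By \eqref{eq:u}, $\cR D=\sqrt T\hat\cG$.

Extend $u_t$ to $t>T$ by setting $Z_t=0$ there. The added terms satisfy $\E\sum_{t>T}|u_t|^2\le\sum_mm\|U_m\|_F^2\lesssim1$. Expanding the sum of $u_tu_t'$ over all $t\ge1$ therefore gives
\begin{equation}\label{eq:Bexp}
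D\cS D+D\cR'+\cR D=\sum_t(u_tu_t'-Z_tZ_t')=D^2+\sqrt T\hat\cB+O_P(1).
\end{equation}

Consider a fixed linear combination of the expressions in \eqref{eq:NF}. It is the sum of a linear function of $V$ and a term $\sum_h\tr(f_h'G_h)$. We have $\sum_{m\ge1}|U_m'e_j|^2\lesssim\bs_j^2/T$ and $\sigma_j\lesssim\sqrt T$, so the function of $V$ has bounded coefficients. The same bound, Minkowski's inequality and Lemma \ref{lem:aux}(ii) give
\[
\sum_h\|f_h\|_F^2\lesssim1,\qquad \sum_h\|f_h\|\lesssim\frac{\sqrt T}{\sigma_r},\qquad \|f_h\|\lesssim\frac{\sqrt T}{h\sigma_r}.
\]
Hence the Gaussian arrays in \eqref{eq:NF} have bounded covariances. The matrix $M_T$ is bounded by Lemma \ref{lem:aux}(iii). A regular subsequence therefore exists, and from now on the sequence is regular.

The sample version of the second term is the martingale
\[
\sum_h\tr(f_h'\hat G_h)=\sum_tZ_t'\eta_{t-1},\qquad \eta_{t-1}=T^{-1/2}\sum_{h<t}f_hZ_{t-h}.
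\]
The coefficients of $\eta_t$ have norms summing to $O(1/\sigma_r)=o(1)$. This has three consequences.
\begin{itemize}
\item The conditional variance $\sum_t|\eta_{t-1}|^2$ has mean $\sum_h(1-h/T)\|f_h\|_F^2=\sum_h\|f_h\|_F^2+O(\sigma_r^{-2})$. Its variance is $o(1)$ by \eqref{eq:var}.
\item The conditional covariance with an entry of $\hat V$, or with an increment of $W_T(u)=T^{-1/2}\sum_{t\le uT}Z_t$, has the form $T^{-1/2}\sum_tc_t'\eta_{t-1}$ with bounded deterministic $c_t$. It tends to zero in $L^2$.
\item $\sum_t\E|Z_t'\eta_{t-1}|^4\lesssim\max_t\E|\eta_{t-1}|^2\to0$.
\end{itemize}
The Lindeberg condition for $W_T$ and $\hat V$ follows from Assumption \ref{as:mom}. By the martingale central limit theorem \cite[Corollary 3.1]{HH} and Donsker's theorem, \eqref{eq:NF} remains true with $\hat\cG,\hat\cB,\hat V$ in place of $\cG,\cB,V$, jointly with $(W_T,\hat V)\to_w(W,V)$.

\emph{Step 3: the weak block.} Let $y_t$ consist of the weak coordinates of $Y_t-\sum_i\Psi_iY_{t-i}$. Then
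\begin{equation}\label{eq:dy}
\Delta y_t=(\Pi Y_{t-1})_\w+Z_{t,\w},\qquad (\Pi Y_t)_\w=D_{\w\w}\xi_{t,\w}+(\Pi\Theta)_{\w\cdot}X_t ,
\end{equation}
where $(\Pi\Theta)_{\w\cdot}=D_{\w\w}(L^{-1}\Theta)_{\w\cdot}=O(T^{-1/2})$. Also, $y_t$ differs from $(\Psi(1)L\xi_t)_\w$ by a bounded matrix times $X_t$. By Lemma \ref{lem:aux}(iii),
\begin{equation}\label{eq:y}
y_t=TM_T\xi_{t,\w}+\rho_t,\qquad \sum_t\E|\rho_{t-1}|^2\lesssim T^2/\sigma_r^2+T=o(T^2).
\end{equation}

We show that $M$ is invertible. The quantity $\E|(\Pi Y_t)_\w|^2$ is nondecreasing in $t$, and by \eqref{eq:dy} its sum over $t<T$ is bounded. It is therefore $O(1/T)$ for $t\le T/2$. For a unit vector $x$ and such $t$, \eqref{eq:dy} gives $(\E(x'y_t)^2)^{1/2}\ge\sqrt t-O(t/\sqrt T)$. Summing over $t\le\delta T$ with $\delta$ small yields $\sum_t\E(x'y_{t-1})^2\gtrsim T^2$. By \eqref{eq:y} this sum is at most $2T^2|M_T'x|^2+o(T^2)$. Thus $M'x\neq0$.

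Combining \eqref{eq:dy} and \eqref{eq:y},
\[
\Delta y_t=T^{-1}D_{\w\w}M_T^{-1}y_{t-1}+Z_{t,\w}+\varepsilon_t,\qquad
\varepsilon_t=(\Pi\Theta)_{\w\cdot}X_{t-1}-T^{-1}D_{\w\w}M_T^{-1}\rho_{t-1}.
\]
The partial sums of $\varepsilon_t$ are uniformly $o_P(\sqrt T)$. For the second term this follows from the Cauchy--Schwarz inequality. The first term telescopes, and $\max_t|Y_t|=O_P(T^{3/4})$ because $\E|Y_t|^4\lesssim T^2$. Gronwall's inequality now gives $y_{\lfloor Tu\rfloor}/\sqrt T\to_wJ(u)$ as processes, jointly with the limits in Step 2.

Since $\E|y_t-y_s|^2\lesssim|t-s|$, the sum $T^{-1}\sum_tZ_ty_{t-1}'$ differs from its Riemann sum over a fixed partition of mesh $\delta$ by $O(\sqrt\delta)$ in $L^2$. It therefore converges jointly to $\int dW\,J'$. With \eqref{eq:y} we obtain
\[
\cS\to_w\diag\Big(I_r,\;M^{-1}\!\int JJ'\,M'^{-1}\Big),\qquad
\cR\to_w\Big(N_{\cdot\s},\;\int dW\,J'\,M'^{-1}\Big).
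\]
By Girsanov's theorem the law of $J$ is equivalent to Wiener measure. In particular $\int JJ'$ is almost surely invertible.

\emph{Step 4: conclusion.} The limits of $\hat N$ and $\hat\Omega$ follow from \eqref{eq:exact} and \eqref{eq:partial}. As $\sigma_1\lesssim\sqrt T$, these formulas also give $B=D\cS D+D\cR'+\cR D+O_P(1)$. For $i,j\le r$, the limit of $\hat F_{ij}$ then follows from \eqref{eq:Bexp} and Step 2. For $i>r\ge j$ we get $\hat F_{ij}=\sigma_i\cS_{ij}+\cR_{ij}+o_P(1)\to_wN_{ij}$. Finally, the weak rows of $D\tilde\cS+\tilde\cR$ converge to $(N_{\w\s},\int dJ\,J'M'^{-1})$, and \eqref{eq:exact} gives the limit of $B_{\w\w}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
(a) Symmetry follows from \eqref{eq:NF}, since $(\sigma_i-\sigma_j)/\sqrt T\to0$ for $i,j\in\cI$. Let $\Upsilon$ be a symmetric $p\times p$ matrix supported on $\cI\times\cI$ with $\|\Upsilon\|_F=1$. We must show that $\tr(\Upsilon_{\cI\cI}F_{\cI\cI})$ has positive variance.

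Let $\sigma$ be one of the $\sigma_i$, $i\in\cI$, and put $\kappa_T=\sigma^2/T$. With $U(z)=\sum_mU_mz^m$, the function $f(\theta)=U(e^{i\theta})^*\Upsilon U(e^{i\theta})$ has Fourier coefficients $g_h=\sum_mU_m'\Upsilon U_{m+h}$ and $g_{-h}=g_h'$ for $h\ge0$. The $G_h$ are independent of $V$, and by \eqref{eq:BG} their contribution to the variance is $\kappa_T^{-1}\sum_{h\ge1}\|g_h\|_F^2+o(1)$. It suffices to show that this does not tend to zero. Passing to a subsequence, we may assume $\kappa_T\to\kappa<\infty$.

Suppose first that $\kappa=0$. For $j\in\cI$ we have $e_j=\Pi Le_j/\sigma_j$, so Lemma \ref{lem:aux}(iii) and (iv) give
\[
|U(e^{i\theta})e_j|\lesssim|\theta|/\kappa_T+\sigma^{-2}.
\]
Hence there is $\delta>0$ such that $\|f(\theta)_{\cI\cI}\|_F\le1/4$ for $|\theta|\le\delta\kappa_T$ and large $T$. On the other hand $g_0=\Upsilon+O(\kappa_T)$, because $\sum_{m\ge1}|U_m'e_j|^2\lesssim\kappa_T$ for $j\in\cI$. By Parseval's identity,
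\[
2\sum_{h\ge1}\|g_h\|_F^2=\frac1{2\pi}\int_{-\pi}^{\pi}\|f(\theta)-g_0\|_F^2\,d\theta\gtrsim\kappa_T .
\]

Now suppose that $\kappa>0$ and, for a contradiction, that $\sum_{h\ge1}\|g_h\|_F^2\to0$. Pass to a subsequence along which $A(z)$ and $a(z)=I-\sum_ia_iz^i$ converge, and keep the same symbols for the limits. The sequences $(C_m)$ and $(U_m)$ are dominated by a multiple of $1/(m+1)$, so they converge in $\ell^2$. Their limits are summable by Fatou's lemma. In the limit, $U(z)A(z)=(1-z)a(z)$ and $U^*\Upsilon U=g_0$ on the unit circle.

The normal equations pass to the limit as well. Thus $a(z)$ is the Yule--Walker polynomial of the stationary process $\sum_mC_mZ_{t-m}$, whose autocovariance block Toeplitz matrices are positive definite because $C_0=I$. By Whittle's theorem \cite{Whi}, the determinant of such a polynomial has no zeros in the closed unit disc. Multiplying $U^*\Upsilon U=g_0$ on the left by $(a^*)^{-1}A^*$ gives
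\[
(1-\bar z)\,\Upsilon U(z)=(a(z)^*)^{-1}A(z)^*g_0,\qquad |z|=1 .
\]
The right-hand side contains no positive power of $z$. Therefore $\Upsilon U_m=\Upsilon U_{m+1}$ for all $m\ge1$, and summability forces $\Upsilon U_m=0$. But $\sum_{m\ge1}\|\Upsilon U_m\|_F^2=\kappa>0$ by Lemma \ref{lem:aux}(ii). This is a contradiction.

(b) Write $\Lambda_\w=\Lambda_\w(J)$. By equivalence of laws we may take $J$ to be a Brownian motion. For the path $h$ with coordinates $h_i(u)=u^i$, the matrix $\int dh\,h'$ has entries $i/(i+j)$. It is a rescaled Cauchy matrix and so is invertible. Hence $\Lambda_\w(h)$ is positive definite. As $R$ ranges over the invertible matrices, $\Lambda_\w(Rh)=R\Lambda_\w(h)R'$ ranges over all positive definite matrices.

Given a nonzero polynomial $q$, choose $R$ so that the top homogeneous part of $q$ does not vanish at $\Lambda_\w(Rh)$. For almost every $J$, the map $x\mapsto q(\Lambda_\w(J+xRh))$ is rational. It is not identically zero, since $x^{-2}\Lambda_\w(J+xRh)\to\Lambda_\w(Rh)$ as $x\to\infty$. By Fubini's theorem there is an $x$ at which it is almost surely nonzero. By the Cameron--Martin theorem the same holds at $x=0$.
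\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Skorokhod's representation theorem we may assume that the convergence in Lemma \ref{lem:cross} is almost sure. We argue pathwise. Put $\delta B=B-D^2$ and $\delta\Omega=\hat\Omega-I$. Then
\[
\delta B_{ij}=O(\bs_i+\bs_j),\qquad \delta\Omega=O(T^{-1/2}),\qquad \sigma_1=O(\sqrt T).
\]
In particular $\hat F_{ij}$ is bounded whenever $\sigma_i+\sigma_j\to\infty$.

\emph{Step 1: eigenvalues.} Uniformly over unit vectors $x$ we have $x'\delta Bx=O(1+|Dx|)$, and therefore $(x'Bx/x'\hat\Omega x)^{1/2}=|Dx|+O(1)$. The Courant--Fischer theorem gives
\begin{equation}\label{eq:weyl}
\hat\mu_l^{1/2}=\sigma_l+O(1).
\end{equation}

\emph{Step 2: localization of eigenvectors.} Fix $l$ and let $b_{lj}$ be the coordinates of the bounded vector $b_l$. The eigenvalue equation reads
\begin{equation}\label{eq:eig}
(\hat\mu_l-\sigma_j^2)\,b_{lj}=\sum_ib_{li}\big(\delta B_{ij}-\hat\mu_l\,\delta\Omega_{ij}\big),
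\end{equation}
and the bracket is $O(\bs_i+\bs_j+\bs_l)$. Put $m=\sum_i\bs_i|b_{li}|$ and $\Delta_j=|\sigma_j-\sigma_l|$. If $j\not\sim l$, then $\Delta_j\to\infty$, and \eqref{eq:weyl} and \eqref{eq:eig} give
\[
b_{lj}=O\Big(\frac{m+\bs_j+\bs_l}{\Delta_j(\bs_j+\bs_l)}\Big).
\]
As $\bs_j\le\bs_l+\Delta_j$, this implies $\bs_j|b_{lj}|=o(m)+O(\bs_l)$. For $j\sim l$ we have $\bs_j|b_{lj}|=O(\bs_l)$ directly. Summing over $j$ yields
\begin{equation}\label{eq:loc}
\sum_i\bs_i|b_{li}|=O(\bs_l),\qquad b_{lj}=O(1/\Delta_j)\quad\text{for }j\not\sim l .
\end{equation}

Now let $\sigma_j+\sigma_l\to\infty$. By \eqref{eq:loc}, the terms with $i\not\sim l$ in \eqref{eq:eig} are $o(\sigma_j+\sigma_l)$. For $i\sim l$ the bracket equals $(\sigma_i+\sigma_j)\hat F_{ij}+O(1)$, because $\hat\mu_l-\sigma_i^2=O(\sqrt T)$. Dividing by $\hat\mu_l^{1/2}+\sigma_j$ gives
\begin{equation}\label{eq:key}
(\hat\mu_l^{1/2}-\sigma_j)\,b_{lj}=\sum_{i\sim l}b_{li}\hat F_{ij}+o(1).
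\end{equation}

\emph{Step 3: limits of eigenvectors.} Let $l$ lie in a strong cluster $\cC$ with first index $i_0$. Equation \eqref{eq:key} for $j\in\cC$ says that
\[
\Lambda_\cC\,b_{l,\cC}=(\hat\mu_l^{1/2}-\sigma_{i_0})\,b_{l,\cC}+o(1).
\]
If $l$ is weak, then \eqref{eq:key} with $j$ strong gives
\begin{equation}\label{eq:ws}
\sigma_jb_{lj}=-\sum_{i>r}b_{li}N_{ij}+o(1).
\end{equation}
Insert this in the weak rows of $Bb_l=\hat\mu_l\hat\Omega b_l$, and use $B_{ij}/\sigma_j\to N_{ij}$ for $i>r\ge j$. We obtain
\[
\hat\mu_lb_{l,\w}=(B_{\w\w}-N_{\w\s}N_{\w\s}')\,b_{l,\w}+o(1)=\Lambda_\w b_{l,\w}+o(1).
\]

In both cases, by \eqref{eq:loc} and $\hat\Omega\to I$, every limit point of $(b_l)_{l\in\cC}$ is an orthonormal eigenbasis of $\Lambda_\cC$ in order of decreasing eigenvalue. The eigenvalues are simple, so we can choose signs such that $b_l\to v_l$. Consequently $\hat P_k:=\hat\Omega\sum_{l\le k}b_lb_l'\to P_k$, and $\hat\mu_l\to\nu_l$ for $l>r$.

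\emph{Step 4: the expansion.} Put $\iota_l=1_{\{l\le k\}}$. Using \eqref{eq:dual}, $\hat\Pi L=D+\hat N$ and $\hat\Omega\sum_lb_lb_l'=I$, we get
\[
(\hat\Pi_k-\Pi_k)Le_j=\hat P_k\hat Ne_j+\sum_l(\iota_l-\iota_j)\,\hat\Omega b_l\;\sigma_jb_{lj}.
\]
Only indices $l$ opposite to $j$ contribute. For these we claim that
\[
\sigma_jb_{lj}=v_l'\Xi e_j+o(\tau_{kj}),\qquad v_l'\Xi e_j=O(\tau_{kj}).
\]
If $l\sim j$, this holds because $\sigma_j=O(\tau_{kj})$ and $v_l'\Xi e_j=\sigma_jv_{lj}$. If $l\not\sim j$ and $j$ is weak, then $\sigma_jb_{lj}\to0=v_l'\Xi e_j$. If $l\not\sim j$ and $j$ is strong, it follows from \eqref{eq:key}, since $\sigma_j/\Delta_j=O(\tau_{kj})$ and $(\sigma_i-\sigma_j)/(\hat\mu_l^{1/2}-\sigma_j)\to1$ for $i\sim l$. As $\sum_l(\iota_l-\iota_j)v_lv_l'=P_k-\iota_jI$, this proves \eqref{eq:main} and the upper bound.

\emph{Step 5: exact order.} Let $\tau_{kj}\to\infty$. Let $l\in\{k,k+1\}$ be opposite to $j$ and let $\cC$ be its cluster. This $l$ attains the maximum in $\tau_{kj}$, so $j$ and $l$ are strong and $\sigma_l/\sigma_j\to1$.

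If $j\in\cC$, then $\tau_{kj}$ is of order $\sigma_j$. The inner product of the right-hand side of \eqref{eq:main} with $v_l$ is $\pm\sigma_jv_{lj}+o(\sigma_j)$. Almost surely $v_{lj}\neq0$, because $\Lambda_\cC$ has a density.

If $j\notin\cC$, the inner product is $\pm\tau_{kj}\sum_{i\in\cC}v_{li}F_{ij}+o(\tau_{kj})$. By Lemma \ref{lem:dens}(a) with $\cI=\cC\cup\{j\}$, the vector $F_{\cC j}$ has a density conditionally on $F_{\cC\cC}$, which determines $v_l$. So the sum is almost surely nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The $C_m$ decay geometrically. Hence $\Theta$ is within $O(1/T)$ of its limit, and $\Pi H\Pi'=T\Lambda+O(1)$. Since $H\gtrsim TI$, the matrices $\Lambda$ and $\Pi$ have the same range. Thus $\sigma_i=\sqrt{T\mu_i}+O(T^{-1/2})$ for $i\le r$, and $\sigma_i=0$ for $i>r$. The clusters are the groups of equal $\mu_i$, and $\Gamma=0$.

Pass to a regular subsequence along which the rotations to canonical coordinates converge. Their limit diagonalizes $\Lambda$. In these coordinates, for all $i$ and for $j\le r$,
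\[
N_{ij}=\frac{\cG_{ij}}{\sqrt{\mu_j}},\qquad F_{ij}=\frac{(\cB-\mu_iV)_{ij}}{\sqrt{\mu_i}+\sqrt{\mu_j}} .
\]
For $i>r$ the second formula agrees with $F_{ij}=N_{ij}$, because row $i$ of $U_m$ vanishes for $m\ge1$. This identifies the $v_l$. The limits in the theorem do not depend on a basis, so it suffices to prove them along such subsequences.

(a) We have $\hat\Pi_k=\hat P_k\hat\Pi\to P_k\Pi$. If $\mu_k=\mu_{k+1}>0$, then $P_k\Pi$ determines a proper spectral projection of $\Lambda_\cC$, where $\cC$ is the cluster of $k$. A symmetric matrix with a density commutes with a given proper projection with probability zero.

(b) Row $j\le r$ of $\sqrt TL^{-1}$ equals $\sqrt Te_j'\Pi/\sigma_j$ and converges to $\mu_j^{-1/2}e_j'\Pi$. The weak rows of $L^{-1}$ are $O(1/T)$, by Lemma \ref{lem:aux}(iii) and the identity
\begin{equation}\label{eq:Linv}
\Psi(1)_{\w\cdot}=(\Psi(1)L)_{\w\s}(L^{-1})_{\s\cdot}+TM_T(L^{-1})_{\w\cdot}.
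\end{equation}
In the cases considered all $\tau_{kj}$ are bounded, and $\Pi_k=P_k\Pi+O(1/T)$ in the original coordinates. If $k\ge r$, the limit in \eqref{eq:main} for $j\le r$ is $Ne_j$. If $k<r$, its $i$th entry is
\[
\iota_iN_{ij}+(\iota_i-\iota_j)\frac{\sqrt{\mu_j}\,(\cB-\mu_iV)_{ij}}{\mu_i-\mu_j},
\]
where the second term is absent if $\iota_i=\iota_j$. Multiplying by $\sqrt TL^{-1}$ gives (b).

(c) Since $(L^{-1})_{\s\cdot}\beta_\perp=0$, identity \eqref{eq:Linv} gives $T\beta_\perp=L_{\cdot\w}M_T^{-1}\alpha_\perp'\Psi(1)\beta_\perp$. For weak $j$ we have $\sigma_j=0$, so \eqref{eq:main} gives $\hat\Pi_kLe_j\to P_kNe_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The state $s_t=(Y_t',X_t')'\in\mathbb{R}^q$, $q=pd$, satisfies $s_t=\mathbf As_{t-1}+\mathbf BZ_t$, where $\mathbf A$ has spectral radius at most $1+K/T$. Let $\mathbf K_t=\Var s_t$, which is nondecreasing in $t$ and positive definite for $t\ge d$. Let $\zeta_t$ consist of $\xi_t$ and a normalized version of $X_t$, so that $\mathbf S=\sum_t\zeta_{t-1}\zeta_{t-1}'$ has mean $I$. Put $\mathbf R=\sum_tZ_t\zeta_{t-1}'$. Both $\mathbf S$ and $\mathbf R$ are $O_P(1)$.

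\emph{Step 1: a doubling inequality.} Fix $n\ge1$, and put $\ell=\lfloor T/(n+1)\rfloor$ and $\ell_0=\lfloor\ell/q\rfloor$. For $x\in\mathbb{R}^q$ let $f(m)=\mathbf B'(\mathbf A')^mx$, so that $x'\mathbf K_tx=\sum_{m<t}|f(m)|^2$. The eigenvalues of $\mathbf A^{\ell_0}$ have modulus at most $e^K$. By the Cayley--Hamilton theorem, $f(m+q\ell_0)$ is a linear combination of $f(m+i\ell_0)$, $0\le i<q$, with bounded coefficients. Hence $\mathbf K_{(j+1)\ell_0}\lesssim\mathbf K_{j\ell_0}$ for $j\ge q$. A bounded number of iterations gives, for large $T$,
\begin{equation}\label{eq:double}
\mathbf K_T\le c_n\mathbf K_\ell ,
\end{equation}
where $c_n$ depends only on $n$, $q$ and $K$.

\emph{Step 2: $\mathbf S^{-1}=O_P(1)$.} For $0\le t_0<\ell$ consider the vectors $z_i=\sqrt T\zeta_{t_0+i\ell}$, $i=1,\dots,n$. Since $\sum_{t<T}\mathbf K_t\le Tc_n\mathbf K_\ell$, the covariance of $z_i$ given the past up to time $t_0+(i-1)\ell$ is at least $I/c_n$.

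Inspect the $z_i$ in order until $q$ of them have been retained. At each step choose a unit vector $x$ orthogonal to those already retained, and retain $z_i$ if $(x'z_i)^2\ge1/(2c_n)$. Conditionally on the past, $x'z_i$ is a constant plus a linear form in the innovations. Its fourth moment is thus at most a fixed multiple of its squared second moment. By the Paley--Zygmund inequality, $z_i$ is retained with conditional probability at least $c>0$, where $c$ does not depend on $n$.

Given $\varepsilon>0$, choose $n$ so that $q$ vectors are retained with probability at least $1-\varepsilon$. On that event $\det(\sum_iz_iz_i')\ge(2c_n)^{-q}$. By Markov's inequality, with probability at least $1-2\varepsilon$ this holds for at least half of the values of $t_0$. Minkowski's determinant inequality then gives $(\det\mathbf S)^{1/q}\ge\ell/(4Tc_n)$. As $\tr\mathbf S=O_P(1)$, the claim follows.

\emph{Step 3: proof of (a).} The matrix $\tilde\cS$ is a Schur complement of $\mathbf S$, and $\tilde\cR$ is a continuous function of $(\mathbf S,\mathbf R)$. So $\tilde\cS$, $\tilde\cS^{-1}$ and $\tilde\cR$ are $O_P(1)$. Also $T\hat\Omega=\sum_tZ_tZ_t'-\mathbf R\mathbf S^{-1}\mathbf R'$, so $\hat\Omega\to I$ in probability. The matrix
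\[
\tilde Q=\hat\Omega^{-1/2}\big(D\tilde\cS^{1/2}+\tilde\cR\tilde\cS^{-1/2}\big)
\]
equals $Q$ times an orthogonal matrix. Write its singular value decomposition as $\sum_l\hat\mu_l^{1/2}x_l\tilde x_l'$ with $x_l=\hat\Omega^{1/2}b_l$. By \eqref{eq:dual},
\begin{equation}\label{eq:svd}
(\hat\Pi_w-\Pi)L=\tilde\cR\tilde\cS^{-1}-\hat\Omega^{1/2}\sum_l(1-w_l)\hat\mu_l^{1/2}x_l\tilde x_l'\;\tilde\cS^{-1/2}.
\end{equation}
The sum has norm $\max_l(1-w_l)\hat\mu_l^{1/2}$. By the singular value inequalities for sums and products, $(1+\hat\mu_l^{1/2})/\bs_l$ and its reciprocal are $O_P(1)$. This proves (a).

\emph{Step 4: proof of (b).} Write $\zeta_t=\sum_{m<t}\psi_mZ_{t-m}$. By \eqref{eq:double} with $n=1$ we have $\sum_{t<T}\mathbf K_t\gtrsim T\mathbf K_T$, so $\sum_{m<T}\|\psi_m\|_F^2\lesssim1/T$. Hence the terms of $\mathbf S$ that are quadratic in a single $Z_s$ have total variance $O(1/T)$ and can be replaced by their means.

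What remains of $(\mathbf S,\mathbf R)$ is affine in each $Z_s$. The coefficient of $Z_s$ is a linear form in the other innovations. In $\mathbf R$ its $L^2$ norm is $O(T^{-1/2})$ directly. In $\mathbf S$ its $L^2$ norm is at most a constant times
\[
\Big(\sum_{m<T}\|\psi_m\|_F^2\Big)^{1/2}\Big(\sum_t\E|\zeta_{t-1}|^2\Big)^{1/2}=O(T^{-1/2}).
\]
The $L^3$ norms obey the same bound. Replace the $Z_s$ by standard Gaussian vectors one at a time. Since the first two moments agree, Taylor's formula shows that each replacement changes the expectation of a test function with bounded third derivatives by $O(T^{-3/2})$. The total change is $O(T^{-1/2})$. So the laws of $(\mathbf S,\mathbf R,\hat\Omega)$ under the two kinds of innovations have the same limit points.

It remains to show that \eqref{eq:svd} is continuous in $(\tilde\cS,\tilde\cR,\hat\Omega)$, locally uniformly and uniformly in $D$. The sum in \eqref{eq:svd} is the upper right block of $g(\mathbf Q)$, where $g(x)=x(1-\varphi(x^2))$ lies in $C_0(\mathbb{R})$ and
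\[
\mathbf Q=\begin{pmatrix}0&\tilde Q\\\tilde Q'&0\end{pmatrix}=\mathbf T\mathbf D\mathbf T+\mathbf E,\qquad
\mathbf D=\begin{pmatrix}0&D\\D&0\end{pmatrix},\qquad
\mathbf T=\diag(\hat\Omega^{-1/2},\tilde\cS^{1/2}).
\]
The symmetric matrix $\mathbf E$ does not involve $D$. We have
\[
(\mathbf Q\pm i)^{-1}=\mathbf T^{-1}\big(\mathbf D+\mathbf T^{-1}(\mathbf E\pm i)\mathbf T^{-1}\big)^{-1}\mathbf T^{-1}.
\]
The matrix in the large parentheses has imaginary part $\pm\mathbf T^{-2}$, so its inverse has norm at most $\|\mathbf T\|^2$ for every $D$. The resolvents are therefore locally Lipschitz in $(\mathbf T,\mathbf E)$, uniformly in $D$. Polynomials in $(x\pm i)^{-1}$ approximate $g$ uniformly on $\mathbb{R}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
We work on the probability space of Theorem \ref{thm:main}. By \eqref{eq:dual},
\[
(\hat\Pi_w-\Pi)L=\hat N-\sum_l(1-w_l)\,\hat\Omega b_l\;b_l'(D+\hat N).
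\]
Let $l\le r$. For $i\le l$ we have $lr_i\ge T\log(1+\hat\mu_i/T)\gtrsim\sigma_l^2$, by \eqref{eq:weyl} and $\hat\mu_i=O(T)$. Hence $(1-w_l)\sigma_l\to0$. By \eqref{eq:loc}, $b_l'(D+\hat N)=O(\sigma_l)$, so these terms vanish.

Let $l>r$. By \eqref{eq:ws}, the strong entries of $b_l'(D+\hat N)$ tend to zero. The weak entries tend to those of $v_l'(D+N)$, with $D_{\w\w}$ replaced by its limit. The statistic $lr_l$ converges to $\sum_{m\ge l}\nu_m$ or to $\nu_l$.

These limits have no atoms. Indeed, for a constant $c$ and a size $n\ge1$, the product of $\sum_{m\in\cI}\nu_m-c$ over all sets $\cI$ of $n$ weak indices is a nonzero polynomial in $\Lambda_\w$, and Lemma \ref{lem:dens}(b) applies. Therefore $w_l\to w_l^\infty$ almost surely.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}\label{lem:aux}
Under Assumptions \ref{as:mom} and \ref{as:sum}, the following hold for large $T$, with constants depending only on $K$, $p$ and $d$.
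\begin{enumerate}
\item[(i)] The matrices $\Pi$, $\Psi_i$, $\Theta$ and $a_i$ are bounded. Moreover $H\gtrsim TI$ and $\sum_t\E X_{t-1}X_{t-1}'\gtrsim TI$.
\item[(ii)] $\|C_m\|+\|U_m\|\lesssim1/(m+1)$ for $m\le T$, and $\sum_m\|U_m\|\lesssim1$. Moreover $T\sum_{m\ge1}U_mU_m'=D^2+O(1)$, so $\sigma_1\lesssim\sqrt T$.
\item[(iii)] $|Le_j|\lesssim T/(1+\sigma_j)$.
\item[(iv)] $\|\sum_mU_me^{im\theta}\,\Pi\|\lesssim|\theta|+1/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $A(z)=(1-z)C(z)^{-1}$ and $C_0=I$, the coefficients of $A$ are polynomials in $C_1,\dots,C_d$. So $\Pi$ and the $\Psi_i$ are bounded. The coefficients $\Phi_m=C_0+\dots+C_m$ of $A(z)^{-1}$ have norm at most $K$ for $m\le T$.

For $t\ge d$, the vector $(Y_t,\dots,Y_{t-d+1})$ is a bounded block unit triangular transform of $(Z_t,\dots,Z_{t-d+1})$ plus an independent vector. Hence the covariance of $(Y_t,X_t)$ is bounded below, which gives both lower bounds. Finally $\|\E Y_tX_t'\|\lesssim K^2$, so $\Theta$ and the $a_i$ are bounded.

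(ii) Let $1\le n<m\le T$. The identity $A(z)C(z)=(1-z)I$ shows that $A(z)\sum_{j>n}C_jz^j$ is a polynomial containing only the powers $z^{n+1},\dots,z^{n+d}$. Its coefficients are bounded by a multiple of $\sum_{n-d<j\le n}\|C_j\|$. Multiplying by $A(z)^{-1}$ gives the same bound for $\|C_m\|$. Summing over $n$ yields $(m-1)\|C_m\|\lesssim K$.

The bounds on $U_m=C_m-\sum_ia_iC_{m-i}$ follow. By \eqref{eq:u}, $D^2=\sum_{m\ge1}(T-m)U_mU_m'$, and $\sum_mm\|U_m\|^2\lesssim1$.

(iii) The moving average coefficients of $\tilde Y_t$ are bounded, so $\|L\|^2=\|H\|\lesssim T^2$. Those of $u_t$ are summable, so $LD=H\Pi'=\sum_t\E\tilde Y_{t-1}(u_t-Z_t)'=O(T)$.

(iv) The identity $C(z)A(z)=(1-z)I$ can be written as $zC(z)\Pi=(1-z)(C(z)\Psi(z)-I)$. Let $\gamma_m$ be the coefficients of $a(z)(C(z)\Psi(z)-I)/z$. Then $U_m\Pi=\gamma_m-\gamma_{m-1}$ for $m<T$, and so
\[
\sum_mU_mz^m\,\Pi=(1-z)\sum_{m<T}\gamma_mz^m+\gamma_{T-1}z^T .
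\]
By (i) and (ii), $\sum_{m<T}\|\gamma_m\|\lesssim1$ and $\|\gamma_{T-1}\|\lesssim1/T$.
\end{proof}

\emph{Initial values.} Lemma \ref{lem:cross}, and with it Theorems \ref{thm:main}, \ref{thm:fixed} and \ref{thm:weights}, remains true if $Y_0,\dots,Y_{1-d}$ are $O_P(1)$ and independent of the innovations. The matrices $\Theta$, $H$ and $L$ are still computed from the zero start.

To see this, condition on the initial values. For $t\ge1$ they add to $Y_t$ a term $\sum_{i=1}^d\Phi_{t-i}c_i$ with $c_i=O_P(1)$. The resulting additions to $X_t$ and $u_t$ have norms summing to $O_P(1)$, and the addition to $y_t$ is uniformly $O_P(1)$. By \eqref{eq:u} for the strong coordinates and \eqref{eq:y} for the weak ones, the additions to $\xi_t$ have squared norms summing to $o_P(1)$. Thus $\cS$ and $\cR$ change by $o_P(1)$. The sums $\sum_t\xi_{t-1}X_{t-1}'$, $\sum_tX_{t-1}X_{t-1}'$, $\sum_tZ_tX_{t-1}'$ and $\sum_tu_tu_t'$ change by $O_P(1)$. These changes are absorbed by the remainders in the proof of Lemma \ref{lem:cross}.

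\end{document}
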